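\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}

\title{\bf A Direct Proof of Large Deviations for Monotone
Stochastic Evolution Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of W.~Liu's large deviation principle for stochastic
evolution equations with monotone drift and small multiplicative noise. The
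principle is deduced from Schilder's theorem by one energy estimate, which
treats the stochastic equation and its skeleton at the same time. No
variational representation, change of measure, time regularity of solutions or
compact embedding is used. The proof also shows that the Krylov--Rozovskii
conditions for well-posedness are enough, so the two additional assumptions on
the noise in the original theorem can be dropped.
\end{abstract}

\noindent AMS subject classification: 60F10, 60H15.\\
Keywords: stochastic evolution equation, large deviation principle,
variational approach, Schilder's theorem, quasi-continuity, $p$-Laplace equation.

\section{Introduction}

The variational theory of stochastic partial differential equations, due to
Bensoussan and Temam \cite{BT}, Pardoux \cite{Pa} and Krylov and Rozovskii
\cite{KR}, solves equations with monotone coefficients on a Gelfand triple
$V\subset H\subset V^*$. For such equations Liu \cite{L} proved the small noise
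large deviation principle (LDP) in $C([0,T];H)\cap L^\alpha([0,T];V)$. His
proof verifies the weak convergence criterion of Budhiraja and Dupuis \cite{BD}
when the noise takes values in a compactly embedded subspace of $V$. The
general case is then reached by two exponentially good approximations, a
projection and a truncation.

At the same time Ren and Zhang \cite{RZ} obtained the LDP for compact triples
and noise coefficients that are Lipschitz on $H$. The weak convergence argument
has since been streamlined, notably by the criterion of Matoussi, Sabbagh and
Zhang \cite{MSZ}, and its scope has been widened. Locally monotone equations
are treated in \cite{LTZ}. Pan, Shang, Zhai and Zhang \cite{PSZZ} allow fully
local monotonicity and gradient noise on compact triples. Theewis and Veraar
\cite{TV} allow gradient noise without compactness, for quasilinear equations
on triples of Hilbert spaces. This route rests on the variational
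representation of Wiener functionals, the equivalence of the LDP with the
Laplace principle, and the theorems of Yamada--Watanabe and Girsanov. Once the
skeleton equation has been solved, two convergence theorems remain to be
proved, one for skeletons and one for controlled stochastic equations.

In this paper we return to the older quasi-continuity method of Azencott
\cite{Az}; see also \cite{Pr,BC}. One shows that, apart from a very unlikely
event, the solution is near a given skeleton whenever the noise is near the
corresponding control. The usual proofs of this estimate start with a Girsanov
transformation and then need exponential bounds on the regularity of the
solution or of stochastic convolutions. It is explained in \cite{L,RZ} that
estimates of this classical kind look hard to obtain for monotone equations.
Two observations make them unnecessary.

First, small noise obeys the same Young inequality as a control of bounded
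energy, outside an event of exponentially small probability. Hence one Gronwall
lemma serves for both. Second, the troublesome term in the comparison of a
solution with a skeleton can be subtracted before the energy is computed. Up to
a small error, this term is the integral of a deterministic step function with
values in $V$, and such an integral depends continuously on the noise path.

The ingredients have antecedents. The passage from Lemma \ref{L:key} to the LDP
is Azencott's argument. Lemma \ref{L:gron} is a logarithmic form of the estimate
by powers of order $\eps^{-2}$ in \cite[Lemma 5.6.18]{DZ} and
\cite[Section 4]{L}. Subtracting the noise is the classical treatment of
additive noise \cite{BT}. An integral of the noise coefficient along the
skeleton enters \cite[Section 3]{L} through an integration by parts, and this
coefficient is approximated by more regular ones in \cite[Section 4]{TV} to
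prove continuity of the skeleton. Lemma \ref{L:skel} uses Minty's monotonicity
argument and the familiar freezing of the noise coefficient (see e.g.\
\cite[Section 4]{WZZ}). Our contribution is the combination in Lemma
\ref{L:key}, where one computation gives both the continuity of the skeleton
and Azencott's estimate. No result of \cite{L} is used.

We recall the definition of the LDP and the only large deviation theorem that
we need.

\begin{defn}
A function $I:E\to[0,\infty]$ on a Polish space is a \emph{good rate function}
if $\{I\le r\}$ is compact for every $r<\infty$. Random elements $X^\eps$ of
$E$ satisfy the \emph{LDP} with rate function $I$ if, for all open
$\mathcal O\subset E$ and closed $\mathcal C\subset E$,
\[
\liminf_{\eps\to0}\eps^2\log\PP(X^\eps\in\mathcal O)\ge-\inf_{\mathcal O}I,
\qquad
\limsup_{\eps\to0}\eps^2\log\PP(X^\eps\in\mathcal C)\le-\inf_{\mathcal C}I .
\]
\end{defn}

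Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, on a
filtered probability space satisfying the usual conditions. Fix an orthonormal
basis $(e_j)$ of $U$. We identify $W$ with its coordinates $(W^j)$, which are
independent Brownian motions. Thus $W$ is a random element of
\[
\cW=\prod_j\{w^j\in C([0,T];\R):w^j_0=0\},
\]
endowed with the product topology. For $\phi\in L^2([0,T];U)$, let
$w^\phi\in\cW$ have the coordinates $\int_0^\cdot\la\phi_s,e_j\ra\dd s$.

\begin{lem}[Schilder's theorem]\label{L:sch}
The family $\{\eps W\}$ satisfies the LDP on $\cW$ with the good rate function
$J$ given by $J(w^\phi)=\frac12\int_0^T\|\phi_t\|_U^2\dd t$, and by $J=\infty$
at all other points.
\end{lem}

This is \cite[Theorem 5.2.3]{DZ} for finitely many coordinates, followed by the
projective limit theorem \cite[Theorem 4.6.1]{DZ}.

\section{Main framework and result}

Let $V$ be a separable reflexive Banach space, continuously and densely
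embedded in a separable Hilbert space $H$, so that
$V\subset H\equiv H^*\subset V^*$. We write $|\cdot|$ for the norms of $H$ and
$U$, and $\la\cdot,\cdot\ra$ for their inner products and for the pairing of
$V^*$ with $V$. Fix $c$ such that $|v|\le c\|v\|_V$. The norm of the space
$L_2(U;H)$ of Hilbert--Schmidt operators is $\|\cdot\|_2$.

Let $A:[0,T]\times V\to V^*$ and $B:[0,T]\times V\to L_2(U;H)$ be measurable.
We assume that there are constants $\alpha>1$, $\theta>0$, $\delta\ge0$ and
$K\ge0$ such that the following hold for all $t\in[0,T]$ and $v,v_1,v_2\in V$.
From now on the time argument of $A$ and $B$ is usually suppressed.
\begin{enumerate}
\item[(H1)] (Hemicontinuity) The function $s\mapsto\la A(v_1+sv_2),v\ra$ is
continuous on $\R$.
\item[(H2)] (Monotonicity)
\[
2\la A(v_1)-A(v_2),v_1-v_2\ra+\|B(v_1)-B(v_2)\|_2^2+\delta\|v_1-v_2\|_V^\alpha
\le K|v_1-v_2|^2 .
\]
\item[(H3)] (Boundedness) $\|A(v)\|_{V^*}\le K(1+\|v\|_V^{\alpha-1})$.
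\item[(H4)] (Coercivity)
$2\la A(v),v\ra+\|B(v)\|_2^2+\theta\|v\|_V^\alpha\le K(1+|v|^2)$.
\end{enumerate}

\begin{rem}\label{R:hyp}
The hypotheses of the main theorem of \cite{L}, Theorem 2.1 there, imply
(H1)--(H4) with $\delta>0$. Indeed, they include (H1)--(H3) with $\delta>0$ and
$\sup_t\|B(t,0)\|_2<\infty$. Put $\beta=\|B(v)-B(0)\|_2$. Taking $v_2=0$ in
(H2) gives
\[
2\la A(v),v\ra+\beta^2+\delta\|v\|_V^\alpha\le K|v|^2+2K\|v\|_V ,
\]
so $\beta\le C(1+|v|+\|v\|_V^{\alpha/2})$ by (H3). Since
$\|B(v)\|_2^2\le\beta^2+C(1+\beta)$, we get
\[
2\la A(v),v\ra+\|B(v)\|_2^2+\delta\|v\|_V^\alpha
\le C\big(1+|v|^2+\|v\|_V+\|v\|_V^{\alpha/2}\big).
\]
Young's inequality yields (H4) with $\theta=\delta/2$ and a larger $K$. The
hypotheses of the companion result \cite[Theorem 2.2]{L} include (H1)--(H4)
with $\delta=0$.
\end{rem}

Put $\alpha'=\alpha/(\alpha-1)$ and
\[
\cS=C([0,T];H)\cap L^\alpha([0,T];V),\qquad \cH=L^2([0,T];L_2(U;H)).
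\]
By (H3) and (H4), $\|B(v)\|_2^2\le C(1+|v|^2+\|v\|_V^\alpha)$. Hence $z\in\cS$
implies $A(z)\in L^{\alpha'}([0,T];V^*)$ and $B(z)\in\cH$.

We use the two basic facts of the variational theory. The first is the theorem
of Krylov and Rozovskii (\cite{KR}, \cite[Theorem 4.2.4]{PR}): under
(H1)--(H4), for $x\in H$ and $0<\eps\le1$ the equation
\begin{equation}\label{spde}
\mathrm dX^\eps_t=A(t,X^\eps_t)\dd t+\eps B(t,X^\eps_t)\dd W_t,\qquad X_0^\eps=x,
\end{equation}
has a unique adapted solution with paths in $\cS$. This includes the
deterministic case $B=0$. All equations are understood in integrated form in
$V^*$.

The second is It\^o's formula for the square of the norm
\cite[Part 2, Theorem 3.1]{Pa}. Suppose that
$Y_t=y+\int_0^t(a^1_s+a^2_s)\dd s+\int_0^tb_s\dd W_s$ has paths in $\cS$, where
$a^1,a^2,b$ are progressively measurable with paths in
$L^{\alpha'}([0,T];V^*)$, $L^1([0,T];H)$ and $\cH$ respectively. Then, with
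$a=a^1+a^2$,
\begin{equation}\label{ito}
\mathrm d|Y_t|^2=\big(2\la a_t,Y_t\ra+\|b_t\|_2^2\big)\dd t
+2\la b_t^*Y_t,\mathrm dW_t\ra .
\end{equation}

\begin{rem}
The textbook case $a^2=0$ \cite[Theorem 4.2.5]{PR} is enough for us. Below,
$a^2$ only occurs as part of the derivative of a deterministic summand
$\zeta\in\cS$ of $Y$. Reflect $\zeta$ at $0$ and $T$ and mollify it in time, so
that the textbook formula applies. The mollifications converge to $\zeta$ in
$\cS$, and the two parts of their derivatives converge in
$L^{\alpha'}([0,T];V^*)$ and $L^1([0,T];H)$. This gives \eqref{ito} in the
limit.
\end{rem}

For $\phi\in L^2([0,T];U)$, the skeleton equation is
\begin{equation}\label{skel}
\dot z^\phi_t=A(t,z^\phi_t)+B(t,z^\phi_t)\phi_t,\qquad z_0^\phi=x .
\end{equation}
By Lemma \ref{L:skel} it has exactly one solution in $\cS$. With
$\inf\emptyset=\infty$, set
\begin{equation}\label{rate}
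I(z)=\inf\Big\{\frac12\int_0^T|\phi_t|^2\dd t:\ \phi\in L^2([0,T];U),\
z^\phi=z\Big\}.
\end{equation}

\begin{thm}\label{T}
Assume {\rm(H1)--(H4)}. Let $E=C([0,T];H)\cap L^\alpha([0,T];V)$ if $\delta>0$,
and $E=C([0,T];H)$ if $\delta=0$. Then \eqref{rate} is a good rate function on
$E$, and the solutions $\{X^\eps\}$ of \eqref{spde} satisfy the LDP on $E$ with
this rate function.
\end{thm}

In both cases the topology of $E$ is given by the metric
\[
\rho(f,g)=\sup_{t\le T}|f_t-g_t|
+\Big(\delta\int_0^T\|f_t-g_t\|_V^\alpha\dd t\Big)^{1/\alpha},
\]
where the last term is omitted if $\delta=0$.

\begin{rem}
By Remark \ref{R:hyp}, Theorem \ref{T} contains Theorems 2.1 and 2.2 of
\cite{L}. Two assumptions made there are not needed. One is the bound
$\|B(v)\|_{L(U,V^*)}\le K(1+\|v\|_V^{\alpha-1})$. The other is condition (A4),
which asks that $P_nB\to B$ uniformly on $H$-bounded sets, for projections
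$P_n$ onto subspaces compactly embedded in $V$.
\end{rem}

In Section 3 we solve the skeleton equation and prove the Gronwall lemma.
Section 4 contains the main estimate and the proof of Theorem \ref{T}. In
Section 5 we give an example.

\section{The skeleton equation and a Gronwall lemma}

\begin{lem}\label{L:skel}
For every $\phi\in L^2([0,T];U)$, equation \eqref{skel} has exactly one
solution in $\cS$.
\end{lem}

\begin{proof}
\textbf{Step 1}: we solve $\dot z=A(z)+F$, $z_0=x$, for $F\in L^1([0,T];H)$.
Let $F^n=F1_{\{|F|\le n\}}$. The pair $(A+F^n,0)$ satisfies (H1)--(H4) with a
larger $K$, so there is a solution $z^n\in\cS$ with forcing $F^n$. By (H4) and
(H2),
\begin{gather*}
\frac{\mathrm d}{\mathrm dt}|z^n|^2+\theta\|z^n\|_V^\alpha
\le(K+|F|)(1+|z^n|^2),\\
\frac{\mathrm d}{\mathrm dt}|z^n-z^m|^2\le K|z^n-z^m|^2+2|F^n-F^m|\,|z^n-z^m| .
\end{gather*}
By Gronwall's lemma $(z^n)$ is bounded in $\cS$ and converges in $C([0,T];H)$
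to some $z$. Along a subsequence, $z^n\to z$ weakly in $L^\alpha([0,T];V)$ and
$A(z^n)\to\chi$ weakly in $L^{\alpha'}([0,T];V^*)$. Thus $z\in\cS$ and
$\dot z=\chi+F$. By \eqref{ito} for $z^n$ and for $z$,
\[
2\int_0^T\la A(z^n),z^n\ra\dd t=|z^n_T|^2-|x|^2-2\int_0^T\la F^n,z^n\ra\dd t
\ \longrightarrow\ 2\int_0^T\la\chi,z\ra\dd t .
\]
So we may pass to the limit in the integral of (H2) at the pair $z^n$,
$z-\lambda v$, where $\lambda>0$ and $v\in L^\infty([0,T];V)$. After division
by $\lambda$ this gives
\[
2\int_0^T\la\chi-A(z-\lambda v),v\ra\dd t\le K\lambda\int_0^T|v|^2\dd t .
\]
Let $\lambda\to0$, using (H1), (H3) and dominated convergence. As $v$ is
arbitrary, $\chi=A(z)$.

\textbf{Step 2}: for $G,\tilde G\in\cH$, let $z,\tilde z$ be solutions with the
forcings $G\phi,\tilde G\phi\in L^1([0,T];H)$. Put $k=K+2|\phi|^2$. By (H2) and
Young's inequality,
\[
\frac{\mathrm d}{\mathrm dt}|z-\tilde z|^2+\|B(z)-B(\tilde z)\|_2^2
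\le k|z-\tilde z|^2+\tfrac12\|G-\tilde G\|_2^2 .
\]
In particular $G$ determines $z$. Multiply by $m_t=\exp(-\int_0^tk_s\dd s)$ and
integrate. This shows that $G\mapsto B(z)$ is a strict contraction of $\cH$ in
the equivalent norm $(\int_0^Tm_t\|G_t\|_2^2\dd t)^{1/2}$. Its fixed points
correspond one to one to the solutions of \eqref{skel} in $\cS$.
\end{proof}

We now put controls and noise on the same footing. Fix $R>0$. An
\emph{$R$-driver} $w$ is either
\begin{itemize}
\item $w=\eps W$ with $0<\eps\le\frac12$, or
\item $w=w^\psi$ with $J(w^\psi)\le R$.
\end{itemize}
In the first case, an event is called \emph{exceptional} if its probability is
at most $e^{-R/\eps^2}$. In the second case $\mathrm dw$ means $\psi\dd t$, we
set $\eps=0$, all processes are deterministic, and only the empty event is
exceptional.

Let $g$ be progressively measurable with paths in $L^2([0,T];U)$. Then, outside
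an exceptional event,
\begin{equation}\label{young}
\int_0^t\la g_s,\mathrm dw_s\ra-\frac12\int_0^t|g_s|^2\dd s\le R
\qquad\text{for all }t\le T .
\end{equation}
For $w=w^\psi$ this is Young's inequality. For $w=\eps W$, denote the left side
by $N_t$. Then $\exp(N_t/\eps^2)$ is the stochastic exponential of
$\eps^{-1}\int\la g,\mathrm dW\ra$, hence a positive supermartingale starting
at $1$. The probability that it ever exceeds $e^{R/\eps^2}$ is therefore at
most $e^{-R/\eps^2}$.

\begin{lem}\label{L:gron}
Let $w$ be an $R$-driver. Let $Y_t=y+\int_0^ta_s\dd s+\int_0^tb_s\dd w_s$ have
paths in $\cS$, with $a,b$ as in \eqref{ito}. Suppose that
\begin{equation}\label{hyp}
2\la a,Y\ra+\tfrac12\|b\|_2^2+D\le k|Y|^2+f\qquad\mathrm dt\times\PP\text{-a.e.},
\end{equation}
where $D,k,f\ge0$ are progressively measurable with integrable paths. Then for
each constant $\gamma>0$, outside an exceptional event,
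\[
\sup_{t\le T}\Big(|Y_t|^2+\int_0^tD_s\dd s\Big)
\le(\gamma+|y|^2)\exp\Big(8R+\int_0^T\Big(k_t+\frac{f_t}{\gamma}\Big)\dd t\Big).
\]
\end{lem}

\begin{proof}
Put $u_t=\gamma+|Y_t|^2+\int_0^tD_s\dd s$ and $g=b^*Y/(4u)$, so that
$4|g|^2\le\|b\|_2^2/(4u)$. For either kind of driver, \eqref{ito} gives
\[
\mathrm du=\big(2\la a,Y\ra+\eps^2\|b\|_2^2+D\big)\dd t+8u\la g,\mathrm dw\ra .
\]
The It\^o correction for the logarithm is nonpositive, and $\eps^2\le\frac14$.
So by \eqref{hyp},
\begin{align*}
\mathrm d\log u\le\frac{\mathrm du}{u}
&\le\Big(k+\frac f\gamma-\frac{\|b\|_2^2}{4u}\Big)\dd t+8\la g,\mathrm dw\ra\\
&\le\Big(k+\frac f\gamma\Big)\dd t
+8\Big(\la g,\mathrm dw\ra-\frac12|g|^2\dd t\Big).
\end{align*}
Integrate and apply \eqref{young}.
\end{proof}

\section{Proof of Theorem \ref{T}}

Call $G\in\cH$ \emph{elementary} if it is a finite sum
\[
G_t=\sum_i1_{(r_i,s_i]}(t)\,\la e_{j_i},\cdot\ra\,v_i,
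\qquad 0\le r_i<s_i\le T,\quad v_i\in V .
\]
Since $V$ is dense in $H$, elementary functions are dense in $\cH$. For such a
$G$, the formula
\begin{equation}\label{elem}
\int_0^tG\dd w=\sum_i\big(w^{j_i}_{s_i\wedge t}-w^{j_i}_{r_i\wedge t}\big)v_i
\end{equation}
defines a continuous linear map from $\cW$ to $C([0,T];V)$. On drivers it
agrees with the It\^o or Lebesgue integral.

\begin{lem}\label{L:key}
Let $\phi\in L^2([0,T];U)$ and $R,\eta>0$. Then $w^\phi$ has an open
neighbourhood $O\subset\cW$ such that
\begin{gather}
\rho(z^\psi,z^\phi)<\eta\qquad\text{whenever }w^\psi\in O\text{ and }
J(w^\psi)\le R,\label{cont}\\
\PP\big(\eps W\in O,\ \rho(X^\eps,z^\phi)\ge\eta\big)\le2e^{-R/\eps^2}
\qquad\text{for all }0<\eps\le\tfrac12 .\label{az}
\end{gather}
\end{lem}

\begin{proof}
Write $z=z^\phi$. Let $w$ be any $R$-driver and let $X$ solve
\[
\mathrm dX=A(X)\dd t+B(X)\dd w,\qquad X_0=x .
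\]
Thus $X$ is $X^\eps$ or $z^\psi$. We must find $O$, independent of the driver,
such that $w\in O$ implies $\rho(X,z)<\eta$ outside two exceptional events.

\textbf{Step 1}: by (H4), Lemma \ref{L:gron} applies to $Y=X$ with
$D=\theta\|X\|_V^\alpha$, $k=f=K$ and $\gamma=1$. Outside a first exceptional
event we obtain $\theta\int_0^T\|X\|_V^\alpha\dd t\le(1+|x|^2)e^{8R+2KT}$, and
so by (H3)
\begin{equation}\label{M}
\int_0^T\|A(X)-A(z)\|_{V^*}\dd t\le M .
\end{equation}
The constant $M$ depends on $R$ and $\phi$, but not on the driver.

\textbf{Step 2}: let $0<\gamma\le1$. Choose an elementary $G$ with
$\int_0^T\|G-B(z)\|_2^2\dd t\le\gamma$, and put
\[
O=\Big\{\tilde w\in\cW:\ \sup_{t\le T}
\Big\|\int_0^tG\dd(\tilde w-w^\phi)\Big\|_V<\gamma\Big\}.
\]
By \eqref{elem}, this is an open neighbourhood of $w^\phi$. Define
\[
h_t=\int_0^tG\dd(w-w^\phi),\qquad Y=X-z-h .
\]
Then $Y$ has paths in $\cS$, $Y_0=0$ and $\mathrm dY=a\dd t+b\dd w$, where
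\[
a=A(X)-A(z)+(G-B(z))\phi,\qquad b=B(X)-G .
\]
We have
\begin{align*}
2\la a,Y\ra&\le2\la A(X)-A(z),X-z\ra+2\|A(X)-A(z)\|_{V^*}\|h\|_V\\
&\qquad+\|G-B(z)\|_2^2+|\phi|^2|Y|^2,\\
\tfrac12\|b\|_2^2&\le\|B(X)-B(z)\|_2^2+\|G-B(z)\|_2^2 .
\end{align*}
Add these inequalities, and use (H2) and $|X-z|^2\le2|Y|^2+2|h|^2$. The result
is \eqref{hyp} with
\begin{gather*}
D=\delta\|X-z\|_V^\alpha,\qquad k=2K+|\phi|^2,\\
f=2K|h|^2+2\|A(X)-A(z)\|_{V^*}\|h\|_V+2\|G-B(z)\|_2^2 .
\end{gather*}
Hence the conclusion of Lemma \ref{L:gron}, with this $\gamma$, holds outside a
second exceptional event.

Suppose that $w\in O$ and that neither exceptional event occurs. Then
$\sup_t\|h_t\|_V<\gamma$, and \eqref{M} gives
$\int_0^Tf\dd t\le(2Kc^2T+2M+2)\gamma$. Therefore
\[
\sup_{t\le T}\Big(|Y_t|^2+\delta\int_0^t\|X-z\|_V^\alpha\dd s\Big)\le C\gamma,
\qquad C=\exp\Big(8R+\int_0^Tk\dd t+2Kc^2T+2M+2\Big),
\]
and consequently
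\[
\rho(X,z)\le(C\gamma)^{1/2}+c\gamma+(C\gamma)^{1/\alpha}.
\]
The constant $C$ does not depend on $\gamma$, on $G$ or on the driver. So we
may take $\gamma$ small enough that the right side is less than $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
\emph{Level sets.} For $R>0$ the set $\{J\le R\}$ is compact by Lemma
\ref{L:sch}, and the map $w^\phi\mapsto z^\phi$ is continuous on it by
\eqref{cont}. Its image $\mathcal K_R$ is thus compact in $E$. Hence
$\{I\le r\}=\bigcap_{R>r}\mathcal K_R$ is compact for every $r\ge0$.

\emph{Lower bound.} Let $\mathcal O\subset E$ be open and $z^\phi\in\mathcal O$.
Choose $\eta>0$ such that $\mathcal O$ contains the ball of radius $\eta$ about
$z^\phi$. Take $R>J(w^\phi)$, and let $O$ be given by Lemma \ref{L:key}. By
\eqref{az},
\[
\PP(X^\eps\in\mathcal O)\ge\PP(\eps W\in O)-2e^{-R/\eps^2}.
\]
By Lemma \ref{L:sch}, $\liminf\eps^2\log\PP(\eps W\in O)\ge-J(w^\phi)>-R$. It
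follows that $\liminf\eps^2\log\PP(X^\eps\in\mathcal O)\ge-J(w^\phi)$. Now take
the supremum over all $\phi$ with $z^\phi\in\mathcal O$.

\emph{Upper bound.} Let $\mathcal C\subset E$ be closed. We may assume that
$\inf_{\mathcal C}I>0$. Let $0<R<\inf_{\mathcal C}I$. If $J(w^\phi)\le R$, then
$z^\phi\notin\mathcal C$. So by \eqref{az}, $w^\phi$ has an open neighbourhood
$O_\phi$ with
\[
\PP(\eps W\in O_\phi,\ X^\eps\in\mathcal C)\le2e^{-R/\eps^2},
\qquad0<\eps\le\tfrac12 .
\]
Finitely many of these sets, say $n$, cover the compact set $\{J\le R\}$. If
$O$ is their union, then
\[
\PP(X^\eps\in\mathcal C)\le2ne^{-R/\eps^2}+\PP(\eps W\notin O).
\]
Since $J>R$ on the closed set $\cW\setminus O$, Lemma \ref{L:sch} gives
$\limsup\eps^2\log\PP(X^\eps\in\mathcal C)\le-R$. Finally let
$R\uparrow\inf_{\mathcal C}I$.
\end{proof}

\section{Example}

For applications to reaction-diffusion, porous media and fast diffusion
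equations we refer to \cite[Section 5]{L}. Here is an equation for which
condition (A4) of that paper fails. Gradient noise for the $p$-Laplace equation
is also studied in \cite{PSZZ}.

\begin{exa}[Stochastic $p$-Laplace equation with gradient noise]
Let $\Lambda\subset\R^d$ be a bounded domain and $p\ge2$. Take
$H=L^2(\Lambda)$, $V=W_0^{1,p}(\Lambda)$ with $\|v\|_V=\|\nabla v\|_{L^p}$, and
$U=\R$. Let $\sigma:[0,T]\to\R$ be measurable with $\sigma^2\le4(p-1)/p^2$.
Then the solutions of
\[
\mathrm dX^\eps_t=\operatorname{div}\big(|\nabla X^\eps_t|^{p-2}\nabla X^\eps_t\big)\dd t
+\eps\sigma(t)|\nabla X^\eps_t|^{p/2}\dd W_t,\qquad X_0^\eps=x\in H,
\]
where $|\cdot|$ is now the Euclidean norm, satisfy the LDP on
$C([0,T];H)\cap L^p([0,T];V)$.
\end{exa}

\begin{proof}
Conditions (H1) and (H3) are clear with $\alpha=p$. For $\xi,\zeta\in\R^d$ put
$q=(|\xi|^{p-2}\xi-|\zeta|^{p-2}\zeta)\cdot(\xi-\zeta)$. It is classical that
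$q\ge2^{2-p}|\xi-\zeta|^p$. The Cauchy--Schwarz inequality, used first for
$\int_{|\zeta|}^{|\xi|}s^{p/2-1}\dd s$ and then in $\R^d$, gives
\[
\frac{4(p-1)}{p^2}\big(|\xi|^{p/2}-|\zeta|^{p/2}\big)^2
\le\big(|\xi|^{p-1}-|\zeta|^{p-1}\big)\big(|\xi|-|\zeta|\big)\le q .
\]
Hence (H2) holds with $\delta=2^{2-p}$. Since $A(0)=0$ and $B(0)=0$, (H4)
follows as well, and Theorem \ref{T} applies.
\end{proof}

\begin{rem}
To see that (A4) fails, fix $t$ with $\sigma(t)\ne0$, and take $v_m$ with
$\|v_m\|_V=1$ and supports shrinking to a point. The $v_m$ are bounded in $H$,
while $B(t,v_m)$ has norm $|\sigma(t)|$ and tends weakly to $0$. Thus
$\|PB(t,v_m)-B(t,v_m)\|_2\to|\sigma(t)|$ for every compact operator $P$ on $H$.
\end{rem}

\end{document}
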